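\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Positivity and zeros of infinitely divisible densities in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }infinitely divisible distribution, L\'evy process, heat kernel, admissible translate, random Cayley graph}

\begin{abstract}
Hudson and Tucker proved in 1975 that an infinitely divisible density on the line is positive
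almost everywhere on its support. Using random walks on large cyclic groups, we show that this
theorem is false in every dimension $d\geq2$: there is an absolutely continuous infinitely divisible
law with support $\R^d$ whose density vanishes on a set of infinite Lebesgue measure. We also prove
that, for any L\'evy process, such a failure can occur at one time only, namely the critical time at
which absolute continuity sets in. In addition, we give a condition that excludes the failure at all
times and makes every continuous density strictly positive in the interior of its support.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a nonnegative definite $d\times d$ matrix, $\gamma\in\R^d$, and $\nu$ a L\'evy measure on $\R^d$.
We are interested in the nonlocal heat equation
\begin{align}
\partial_tu=\mathcal Lu,\qquad u(0)=f,\label{Heat}
\end{align}
where
$$
\mathcal Lf(x):=\tfrac12\mathrm{tr}(Q\nabla^2f(x))+\gamma\cdot\nabla f(x)
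+\int_{\R^d}\big[f(x+y)-f(x)-1_{|y|\leq1}\,y\cdot\nabla f(x)\big]\nu(\dif y).
$$
Let $(X_t)_{t\geq0}$ be the L\'evy process with generator $\mathcal L$ and $X_0=0$. Denote the law of $X_t$
by $\mu_t$ and the support of $\mu_t$ by $F_t$. Every infinitely divisible law is of the form $\mu_1$,
and the solution of (\ref{Heat}) is
\begin{align}
u(t,x)=\E f(x+X_t)=\int_{\R^d}f(x+y)\mu_t(\dif y).\label{Rep}
\end{align}
For continuous $f\geq0$, we have $u(t,0)>0$ as soon as $f$ does not vanish identically on $F_t$.
The corresponding strong minimum principle for measurable data amounts to the following question.
\begin{enumerate}[{\bf (P)}]
\item If an infinitely divisible law on $\R^d$ has a density, is this density positive almost everywhere
on the support of the law?
\end{enumerate}

Absolute continuity is preserved by convolution. Hence the number
$$
t_*:=\inf\{t>0:\ \mu_t\text{ is absolutely continuous}\}\in[0,\infty]
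$$
divides the time axis into three parts:
\begin{enumerate}[$\bullet$]
\item ($t<t_*$) The law $\mu_t$ has no density.
\item ($t=t_*$) The law $\mu_t$ may or may not have a density.
\item ($t>t_*$) The law $\mu_t$ has a density, and so does $\mu_s$ for some $s<t$.
\end{enumerate}
That $0<t_*<\infty$ is possible goes back to Tucker \cite{Tu} and Rubin \cite{Ru}; see \cite[Section 27]{Sa}.

Question {\bf (P)} has a long history. For $d=1$, Sharpe \cite{Sh1} showed that the zero set of the density is
empty or a closed half-line if all positive powers of the modulus of the characteristic function are integrable.
Hudson and Tucker \cite{HT} then answered {\bf (P)} affirmatively on the line, with no further assumption.
The results in higher dimensions need additional hypotheses, most of which concern the closed additive semigroup $S$
generated by $\supp\nu$ and the origin. Hudson and Mason \cite{HM} treated infinite absolutely continuous L\'evy
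measures. Brockett and Hudson \cite{BH} treated the case where $S$ is the closure of an open semigroup having the
origin as a limit point, which includes jumps of bounded variation. Byczkowski, Rajput and \.Zak \cite{BRZ} treated
laws with support $\R^d$ for which $S$ has positive Lebesgue measure. See also Sharpe \cite{Sh2} for semigroups of densities.
All these results are affirmative, and to our knowledge the general case has remained open.

In this paper we show that the answer to {\bf (P)} is negative in every dimension $d\geq2$. More precisely, for each
$\eps>0$ we construct a L\'evy process without Gaussian part such that $\mu_1$ is absolutely continuous and $F_1=\R^d$, but
\begin{align}
\mu_1\big((-\infty,-\eps)\times G\times\R^{d-2}\big)=0\label{Main}
\end{align}
for a closed $1$-periodic set $G\subset\R$ with $|G\cap[0,1]|>1-\eps$ (Theorem \ref{Th3}). We also determine when such a
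failure can take place. For an arbitrary L\'evy process, $\mu_t$ is equivalent to Lebesgue measure on $F_t$ for every $t>t_*$
(Theorem \ref{Th1}). So the critical time is the only possible exception, and (\ref{Main}) shows that this exception occurs.
Finally, a condition on $S$ which contains those of \cite{BH,BRZ} rules out the exception, and gives pointwise positivity for
continuous densities (Theorem \ref{Th2}).

Let us explain the construction for $d=2$. The jumps are arranged in levels $j$. Level $j$ has rate $\Lambda_j$, and each of its jumps
moves the first coordinate by $1/\Lambda_j$. If $N^j$ is the number of these jumps up to time $1$, their compensated contribution
to the first coordinate is
$$
Z=\sum_j\big(N^j/\Lambda_j-1\big).
$$
This variable is unbounded below, since any finite number of levels may have no jumps at all. In the second coordinate, the jumps
of level $j$ perform a random walk on the $j$-th digit of a mixed radix expansion. We choose the steps so that the walk is nearly
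uniform after $\Lambda_j$ steps, while most values of the digit cannot be reached at all with slightly fewer steps.
The first property gives a density. The second means that a typical value of the second coordinate forces every $N^j$ to be
almost as large as its mean, so that $Z$ is bounded below. That mixing time and typical distance nearly coincide for random Cayley
graphs with many generators is a known phenomenon (cf.\ \cite{DH,HO}); we prove the simple form of it that we need.

Section 2 collects facts on supports and null sets. Section 3 contains the positive results. The random walks are constructed in
Section 4, and the counterexample in Section 5. Apart from standard facts on L\'evy processes (cf.\ \cite{Sa}) and classical real
analysis, the proofs do not rely on the works cited above.

\vspace{4mm}

{\bf Notations:} The following symbols are used throughout.
\begin{enumerate}[$\bullet$]
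\item $|A|$: the Lebesgue measure of $A$; $\inter A$, $\overline A$: its interior and closure; $\#A$: its cardinality.
\item $B_r(x)$: the open ball with center $x$ and radius $r$; $\epsilon_x$: the Dirac measure at $x$.
\item $S$: the smallest closed additive semigroup containing $0$ and $\supp\nu$.
\item $V:=\{\xi\in\R^d:\ Q\xi=0,\ \int_{|y|\leq1}|\xi\cdot y|\nu(\dif y)<\infty\}$, a linear subspace;
$\Pi$: the orthogonal projection onto $V$; $L:=V^\perp$.
\item $\Sigma:=\overline{L+S}$, a closed semigroup containing $0$; $b:=\Pi\gamma-\int_{|y|\leq1}\Pi y\,\nu(\dif y)$.
\item $d_{\mathrm{TV}}(\pi,\pi'):=\sup_A|\pi(A)-\pi'(A)|$: the total variation distance.
\end{enumerate}

{\bf Convention:} ``Absolutely continuous'', ``singular'' and ``a.e.'' refer to Lebesgue measure.
All sets and functions are Borel measurable.

\section{Preliminaries}

The following description of the support is known (cf.\ \cite{To,Sh2}). We include a proof.

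\begin{lemma}\label{Le1}
For every $t>0$, $F_t=tb+\Sigma$.
\end{lemma}
\begin{proof}
Multiplying $(Q,\nu,\gamma)$ by $t$, we may assume $t=1$. By the L\'evy--It\^o decomposition,
$\Pi X_1=b+\sum_{s\leq1}\Pi\Delta X_s$, where the series converges absolutely. Since $\Sigma=\Pi^{-1}(\overline{\Pi S})$,
we get $F_1\subset b+\Sigma$.

For the converse it suffices to show that $z:=b+v+y_1+\cdots+y_n\in F_1$ whenever $v\in L$, $n\geq0$ and
$y_i\in\supp\nu\setminus\{0\}$. Take $\eps\in(0,1)$ smaller than all $|y_i|$, and set
$$
\gamma_\eps:=\gamma-\int_{\eps<|y|\leq1}y\,\nu(\dif y),\qquad w:=b+v-\gamma_\eps .
$$
Then $\Pi w=-\int_{|y|\leq\eps}\Pi y\,\nu(\dif y)\to0$ as $\eps\to0$. Let $\mathcal M$ be the convex set of all vectors
$$
Qa+\int g(y)\,y\,\nu(\dif y),
$$
where $a\in\R^d$, and $g\geq-1$ is bounded and vanishes outside $\{\eps'<|y|\leq\eps\}$ for some $\eps'>0$.
If $\xi\notin V$, then $\sup_{m\in\mathcal M}\xi\cdot m=\infty$: take for $a$ a large multiple of $\xi$, or take
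$g=\mathrm{sgn}(\xi\cdot y)1_{\eps'<|y|\leq\eps}$ with small $\eps'$. If $\xi\in V$, this supremum is nonnegative and $\xi$ vanishes on $L$.
The separation theorem gives $L\subset\overline{\mathcal M}$. Choose $a,g,\eps'$ with
$$
\Big|Qa+\int g(y)\,y\,\nu(\dif y)-(w-\Pi w)\Big|<\eps .
$$
Now write $X_1=\gamma_\eps+\Gamma+R_1+R_2+R_3$ with independent terms. Here $\Gamma$ is the Gaussian part, $R_1$ is the sum of the
jumps of size greater than $\eps$, and $R_2,R_3$ are the compensated sums of the jumps with sizes in $(\eps',\eps]$ and $(0,\eps']$.
After decreasing $\eps'$, each of the events
$$
|\Gamma-Qa|<\eps,\qquad|R_1-(y_1+\cdots+y_n)|<\eps,\qquad|R_3|<\eps
$$
has positive probability.

Let $\rho$ be the restriction of $\nu$ to $\{\eps'<|y|\leq\eps\}$. The vector $\int(1+g)y\,\rho(\dif y)$ lies in the closed convex cone
generated by $\supp\rho$. By Carath\'eodory's theorem it is within $\eps$ of a nonnegative combination of at most $d$ points of $\supp\rho$.
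Rounding the coefficients down to integers changes this combination by at most $d\eps$. Hence
$|R_2-\int g(y)y\,\nu(\dif y)|<(d+2)\eps$ with positive probability. By independence,
$$
\Prob\big(|X_1-z|<(d+6)\eps+|\Pi w|\big)>0 .
$$
Letting $\eps\to0$ gives $z\in F_1$.
\end{proof}

We shall use Steinhaus' theorem: if $|A|>0$, then $A+A$ has nonempty interior.

\begin{lemma}\label{Le2}
(i) Let $O\subset\Sigma$ be open, with $O+\Sigma\subset O$ and $0\in\overline O$. Then $O=\inter\Sigma$ and $|\Sigma\setminus O|=0$.

(ii) If $\mu_t$ is absolutely continuous for some $t>0$, then $0\in\overline{\inter\Sigma}$ and $|\Sigma\setminus\inter\Sigma|=0$.
\end{lemma}
\begin{proof}
(i) If $x\in\inter\Sigma$, then $x-a\in\Sigma$ for small $a\in O$, and so $x\in O$. For $a\in O$ we also have
$\Sigma\setminus O\subset\Sigma\setminus(\Sigma+a)$. By continuity of translations in $L^1_{\mathrm{loc}}$, the measure of the last set in any fixed
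ball tends to zero as $a\to0$.

(ii) Since $tb\in F_t$, we have $|\Sigma\cap B_r(0)|>0$ for all $r>0$. By Steinhaus' theorem, $\Sigma\cap B_{2r}(0)$ has an interior point.
Now apply (i) to $O=\inter\Sigma$.
\end{proof}

\begin{lemma}\label{Le3}
Let $\mu$ be a probability measure with density $p$, and let $A\subset\R^d$.

(i) The function $z\mapsto\mu(A-z)$ is continuous. In particular, if $\rho$ is a finite measure and $(\mu*\rho)(A)=0$, then
$\mu(A-z)=0$ for all $z\in\supp\rho$.

(ii) If $\mu(A-z)=0$ for all $z$ in a set $D$, then $|A\cap(\supp\mu+\inter D)|=0$.
\end{lemma}
\begin{proof}
We have $\mu(A-z)=\int_Ap(x-z)\dif x$, so (i) follows from continuity of translations in $L^1$. For (ii), integration over $z\in D$ gives
$\int_A\mu(x-D)\dif x=0$. The integrand is positive at every $x\in\supp\mu+\inter D$.
\end{proof}

The next inequality measures the effect of one additional jump.

\begin{lemma}\label{Le4}
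Let $0<r<R<\infty$, and let $\rho$ be the restriction of $t\nu$ to $\{r<|y|<R\}$. For every $A\subset\R^d$,
\begin{align}
(\mu_t*\rho)(A)^2\leq\mu_t(A)\,(\mu_t*\rho+\mu_t*\rho*\rho)(A).\label{CS}
\end{align}
\end{lemma}
\begin{proof}
Let $N$ be the number of jumps in $\{r<|y|<R\}$ up to time $t$, and let $\mu'$ be the law of $X_t$ with these jumps removed. Then
$$
\Prob(N=n,\ X_t\in A)=e^{-\rho(\R^d)}(\mu'*\rho^{*n})(A)/n!.
$$
Summing over $n$, we find
$$
\E[N;X_t\in A]=(\mu_t*\rho)(A),\qquad\E[N(N-1);X_t\in A]=(\mu_t*\rho*\rho)(A).
$$
Thus (\ref{CS}) is the Cauchy--Schwarz inequality.
\end{proof}

\section{Positivity of the heat kernel}

The first result needs no assumption on the process.

\begin{theorem}\label{Th1}
If $t>t_*$, then $\mu_t$ is equivalent to Lebesgue measure on $F_t$.
\end{theorem}
\begin{proof}
Choose $s\in(t_*,t)$. Then $\mu_s$ and $\mu_t=\mu_s*\mu_{t-s}$ are absolutely continuous. Suppose that $\mu_t(A)=0$.
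By Lemma \ref{Le3}(i), $\mu_s(A-z)=0$ for every $z\in F_{t-s}$. By Lemmas \ref{Le1} and \ref{Le3}(ii), $A$ meets
$$
F_s+\inter F_{t-s}\supset tb+\inter\Sigma
$$
in a null set. Lemma \ref{Le2}(ii) now gives $|A\cap F_t|=0$.
\end{proof}

\begin{corollary}
If the characteristic function of an infinitely divisible law belongs to $L^q(\R^d)$ for some $q\in(0,2)$, then the law is equivalent
to Lebesgue measure on its support.
\end{corollary}
\begin{proof}
Write the law as $\mu_1$. The characteristic function of $\mu_{q/2}$ is in $L^2$, so $t_*\leq q/2<1$.
\end{proof}

At the critical time we use the following assumption:
\begin{enumerate}[{\bf (H)}]
\item The origin belongs to the closure of $L+\inter S$.
\end{enumerate}

\begin{theorem}\label{Th2}
Assume {\bf (H)}, and let $\mu_t$ be absolutely continuous. Then $\mu_t$ is equivalent to Lebesgue measure on $F_t$.
If $\mu_t$ has a density $p$ that is continuous on $\R^d$, then $p(x)>0$ for every $x\in\inter F_t$.
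\end{theorem}
\begin{proof}
The set $O:=\Sigma+\inter S$ contains $L+\inter S$, so it satisfies the assumptions of Lemma \ref{Le2}(i). Together with Lemma \ref{Le1}, this gives
\begin{align}
F_t+\inter S=\inter F_t,\qquad|F_t\setminus\inter F_t|=0.\label{Int}
\end{align}
Suppose that $\mu_t(A)=0$. By (\ref{CS}) and Lemma \ref{Le3}(i), $\mu_t(A-y)=0$ for all $y\in\supp\nu$. Iterating and using continuity in the shift,
we get $\mu_t(A-z)=0$ for all $z\in S$. Lemma \ref{Le3}(ii) and (\ref{Int}) yield $|A\cap F_t|=0$.

Now let $p$ be continuous, and suppose that $p(x)=0$. The measure $\rho$ of Lemma \ref{Le4} has compact support, so $p*\rho$ and $p*\rho*\rho$ are
continuous. Take $A=B_\eps(x)$ in (\ref{CS}), divide by $|A|^2$, and let $\eps\to0$. We obtain $(p*\rho)(x)=0$.
Hence $p(x-y)=0$ for all $y\in\supp\nu$, and by iteration $p=0$ on $x-S$. The open set $x-\inter S$ is therefore disjoint from $F_t$.
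By (\ref{Int}), $x\notin\inter F_t$.
\end{proof}

\begin{remark}\rm
Let $\mu_t$ be absolutely continuous. Assumption {\bf (H)} holds in each of the following cases.
\begin{enumerate}[$\bullet$]
\item $0\in\overline{\inter S}$. This covers the condition of \cite{BH}. By Lemma \ref{Le2}(ii), it holds when $Q=0$ and
$\int_{|y|\leq1}|y|\nu(\dif y)<\infty$, since then $\Sigma=S$.
\item $F_t=\R^d$ and $|S|>0$, as in \cite{BRZ}. Indeed, $S$ has an interior point $a$, and $L+\inter S$ contains the dense set $a+L+S$.
\item $d=1$ and $\nu(\R)=\infty$, since $S$ then contains $[0,\infty)$ or $(-\infty,0]$.
\end{enumerate}
If $d=1$ and $\nu(\R)<\infty$, absolute continuity forces $Q>0$, and the density is smooth and positive. So we recover the theorem of \cite{HT}.
We also see that every continuous infinitely divisible density on $\R$ is strictly positive in the interior of its support.
\end{remark}

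\section{A random walk on a cyclic group}

For integers $j\geq2$, set
$$
\Lambda_j:=j^6,\qquad n_j:=j^6-j^4,\qquad K_j:=j^{14},\qquad M_j:=\binom{K_j}{n_j-1}.
$$
Note that $M_j\geq K_j$. The second moment argument below is the usual one for random subset sums (cf.\ \cite{IN}).

\begin{lemma}\label{Le5}
For every $j\geq2$ there are integers $a_{j,1},\dots,a_{j,K_j}\in\{0,\dots,M_j-1\}$ with the following properties.

(i) Let $N$ be Poisson with mean $\Lambda_j$, let $I_1,I_2,\dots$ be uniform on $\{1,\dots,K_j\}$, all independent, and put
$W:=\sum_{k=1}^Na_{j,I_k}$. Then the law of $W\bmod M_j$ is within $2j^{-2}$ of the uniform law on $\Z/M_j\Z$ in total variation.

(ii) Let $D_j\subset\Z/M_j\Z$ be the set of residues of all sums of at most $n_j-3$ of the numbers $a_{j,i}$, with repetitions allowed. Then
$$
\#D_j\leq7j^{-16}M_j .
$$
\end{lemma}
\begin{proof}
We omit the subscript $j$. For $1\leq m\leq n$, we have
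\begin{align}
\binom K{m-1}\Big/\binom Km=\frac m{K-m+1}\leq2j^{-8}.\label{Bin}
\end{align}
Property (ii) holds for every choice of the $a_i$. Indeed, put $\ell:=n-3$. There are $\binom{K+\ell}\ell$ multisets of size at most $\ell$ in a set
of $K$ elements, and
$$
\binom{K+\ell}\ell\Big/\binom K\ell=\prod_{i=0}^{\ell-1}\Big(1+\frac\ell{K-i}\Big)\leq\exp\Big(\frac{2\ell^2}K\Big)\leq e^{1/2}.
$$
Using (\ref{Bin}) twice gives $\#D\leq4e^{1/2}j^{-16}M\leq7j^{-16}M$.

For (i), let $q$ be the law of $\sum_{i\in I}a_i\bmod M$, where $I$ is a uniformly distributed $n$-element subset of $\{1,\dots,K\}$.
If the $a_i$ are chosen independently and uniformly from $\{0,\dots,M-1\}$, the sums over two different subsets are congruent with probability $1/M$.
Hence, by (\ref{Bin}),
$$
\E\Big[M\sum_{x\in\Z/M\Z}q(x)^2-1\Big]\leq M\Big/\binom Kn\leq2j^{-8}.
$$
Fix a choice of the $a_i$ for which the expression in brackets is at most $2j^{-8}$. By the Cauchy--Schwarz inequality, $q$ is then within $j^{-4}$
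of the uniform law in total variation.

Let $\Omega_0$ be the event that $N\geq n$ and $I_1,\dots,I_n$ are distinct. Chebyshev's inequality and a union bound give
$$
\Prob(\Omega_0^c)\leq\frac\Lambda{(\Lambda-n)^2}+\frac{n^2}{2K}\leq\frac32j^{-2}.
$$
Given $\Omega_0$, the sum of the first $n$ terms of $W$ has law $q$ modulo $M$ and is independent of the sum of the other terms.
Convolution does not increase the distance to the uniform law. The total distance is therefore at most $\frac32j^{-2}+j^{-4}\leq2j^{-2}$.
\end{proof}

\section{An infinitely divisible density with a large zero set}

We can now answer {\bf (P)}.

\begin{theorem}\label{Th3}
Let $d\geq2$ and $\eps\in(0,1)$. There is a L\'evy process in $\R^d$ without Gaussian part with the following properties.

(i) $F_t=\R^d$ for every $t>0$.

(ii) The law $\mu_t$ is singular for $0<t<1$, absolutely continuous for $t=1$, and equivalent to Lebesgue measure for $t>1$.

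(iii) There is a lower semicontinuous $1$-periodic function $\kappa:\R\to\{0,1,2,\dots\}\cup\{\infty\}$ such that $\int_0^1\kappa(y)\dif y<\eps$ and
\begin{align}
\mu_1\big(\{x\in\R^d:\ x_1<-\eps-\kappa(x_2)\}\big)=0.\label{Zero}
\end{align}
In particular, (\ref{Main}) holds with $G:=\{\kappa=0\}$, and $\mu_1$ is not equivalent to Lebesgue measure on its support.
\end{theorem}
\begin{proof}
It is enough to treat $d=2$, since an independent rotationally invariant Cauchy process can be used for the other coordinates.
The proof has six steps.

{\bf (Step 1)}. We define the process. Fix $J\geq2$ so large that
\begin{align}
252\sum_{j\geq J}j^{-9}<\eps,\qquad\sum_{j\geq J}\frac{j^4+2}{j^6}<\eps.\label{J}
\end{align}
Put $\delta_{J-1}:=1$ and $\delta_j:=\delta_{j-1}/M_j$ for $j\geq J$. Then $\delta_j\leq j^{-14}$, and $1$ and $\delta_i$ are integer multiples of
$\delta_j$ for $i\leq j$. Take the following independent objects:
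\begin{enumerate}[$\bullet$]
\item for each $j\geq J$, a Poisson process $N^j_t$ with rate $\Lambda_j$ and a sequence $(I^j_k)_{k\geq1}$ of independent uniform variables on $\{1,\dots,K_j\}$;
\item a gamma process $T_t\geq0$, with L\'evy density $e^{-r}/r$ on $(0,\infty)$;
\item a Poisson process $P_t$ with rate $1$.
\end{enumerate}
With the numbers $a_{j,i}$ of Lemma \ref{Le5}, set
$$
W^j_t:=\sum_{k=1}^{N^j_t}a_{j,I^j_k},\qquad Z_t:=\sum_{j\geq J}\Big(\frac{N^j_t}{\Lambda_j}-t\Big),\qquad Y_t:=\sum_{j\geq J}\delta_jW^j_t .
$$
The series for $Z_t$ converges a.s.\ and in $L^2$, because $\sum_j\Lambda_j^{-1}<\infty$. The series for $Y_t$ converges a.s., because
\begin{align}
0\leq\delta_jW^j_t\leq\delta_{j-1}N^j_t\label{Size}
\end{align}
and $\sum_j\Lambda_j\delta_{j-1}<\infty$. Thus
$$
X_t:=(Z_t+T_t,\ Y_t-P_t)
$$
is a L\'evy process in $\R^2$ without Gaussian part. Its L\'evy measure is
$$
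\nu=\sum_{j\geq J}\frac{\Lambda_j}{K_j}\sum_{i=1}^{K_j}\epsilon_{(1/\Lambda_j,\ \delta_ja_{j,i})}
+\Big(\frac{e^{-x_1}}{x_1}1_{x_1>0}\,\dif x_1\Big)\otimes\epsilon_0+\epsilon_{(0,-1)}.
$$

{\bf (Step 2)}. We prove (i). Each level $j$ contributes $1$ to $\int|x_1|\nu(\dif x)$, and its jumps tend to zero as $j\to\infty$. Therefore
$$
\int_{|x|\leq1}|x_1|\nu(\dif x)=\infty,\qquad\int_{\R^2}|x_2|\nu(\dif x)<\infty,
$$
so that $L=\R\times\{0\}$. By Lemma \ref{Le5}(i), for each $j$ at least one $a_{j,i}$ is nonzero. The second coordinates of the points of $S$ thus form
a semigroup that contains $-1$ and arbitrarily small positive numbers. Such a semigroup is dense in $\R$. Hence $\Sigma=\R^2$, and Lemma \ref{Le1} gives (i).

{\bf (Step 3)}. We show that $\mu_1$ is absolutely continuous. By Lemma \ref{Le5}(i) and maximal coupling, after enlarging the probability space
there are integer variables $\widetilde W^j$ such that the pairs $(W^j_1,\widetilde W^j)$ are independent for different $j$, the residue
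$\widetilde W^j\bmod M_j$ is uniform, and
$$
0\leq\widetilde W^j-W^j_1<M_j,\qquad\Prob(\widetilde W^j\neq W^j_1)\leq2j^{-2}.
$$
For $k\geq J$, put
$$
Y^{(k)}:=\sum_{J\leq j\leq k}\delta_jW^j_1+\sum_{j>k}\delta_j\widetilde W^j .
$$
Then $\Prob(Y^{(k)}\neq Y_1)\leq2/k$.

We claim that $Y^{(k)}/\delta_k$ is uniform modulo $1$. Given an integer $m\neq0$, let $j>k$ be the smallest index such that
$M_{k+1}\cdots M_j$ does not divide $m$. Then $m\delta_j/\delta_k=m'/M_j$, where $m'$ is an integer not divisible by $M_j$. Hence
$$
\E\exp\big(2\pi\mathrm im\delta_j\widetilde W^j/\delta_k\big)=0 .
$$
By independence, $\E\exp(2\pi\mathrm imY^{(k)}/\delta_k)=0$, which proves the claim.

If $A\subset\R$ is a null set, so is $A+\delta_k\Z$, and the claim gives $\Prob(Y^{(k)}\in A)=0$. Thus $\Prob(Y_1\in A)\leq2/k$ for all $k$.
It follows that $Y_1$, and hence $Y_1-P_1$, is absolutely continuous. Given $(Z_1,Y_1,P_1)$, the first coordinate of $X_1$ has a shifted exponential
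density. By Fubini's theorem, $X_1$ is absolutely continuous in $\R^2$.

{\bf (Step 4)}. We describe the values of the second coordinate that can be reached with few jumps of level $j$. Define the open set
$$
E_j:=\bigcup_{m\in\Z,\ m\bmod M_j\,\in D_j}\big(\delta_j(m-1),\ \delta_j(m+35j^7)\big).
$$
It has period $M_j\delta_j=\delta_{j-1}$, and hence period $1$. By Lemma \ref{Le5}(ii),
$$
|E_j\cap[0,1]|\leq\frac{\#D_j}{M_j}(35j^7+1)\leq252j^{-9}.
$$
Put $\kappa:=\sum_{j\geq J}1_{E_j}$. This function is lower semicontinuous and $1$-periodic, and $\int_0^1\kappa<\eps$ by (\ref{J}).

We claim that the following implication holds pathwise, for every $t$ and $j\geq J$:
\begin{align}
N^j_t\leq n_j-3\ \text{ and }\ N^i_t<i^7\text{ for all }i>j\quad\Longrightarrow\quad Y_t-P_t\in E_j.\label{Imp}
\end{align}
Indeed, $P_t$ and the terms $\delta_iW^i_t$ with $i<j$ are integer multiples of $M_j\delta_j$, and $W^j_t\bmod M_j\in D_j$. So
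$$
Y_t-P_t=\delta_jm+\sum_{i>j}\delta_iW^i_t\qquad\text{with }m\in\Z,\quad m\bmod M_j\in D_j .
$$
By (\ref{Size}), the last sum lies between $0$ and $\sum_{i>j}i^7\delta_{i-1}$. The ratio of consecutive terms of this series is at most
$(3/2)^7i^{-14}\leq1/2$. Hence
$$
\sum_{i>j}i^7\delta_{i-1}\leq2(j+1)^7\delta_j<35j^7\delta_j,
$$
and (\ref{Imp}) follows.

{\bf (Step 5)}. We prove (\ref{Zero}). By Chebyshev's inequality,
$$
\Prob(N^i_1\geq i^7)\leq i^6/(i^7-i^6)^2,
$$
which is summable. So a.s.\ there are only finitely many $i\geq J$ with $N^i_1\geq i^7$. Let $i_*$ be the largest of them, and put
$i_*:=J-1$ if there is none.

Every term of the series for $Z_1$ is at least $-1$. If $i_*\geq J$, the term with index $i_*$ is at least $i_*-1$. In either case,
\begin{align}
\sum_{J\leq j\leq i_*}\Big(\frac{N^j_1}{\Lambda_j}-1\Big)\geq0.\label{Low}
\end{align}
Now let $j>i_*$. If $Y_1-P_1\notin E_j$, then (\ref{Imp}) forces $N^j_1\geq n_j-2$. Therefore, whether or not $Y_1-P_1\in E_j$,
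$$
\frac{N^j_1}{\Lambda_j}-1\geq-\frac{j^4+2}{j^6}-1_{E_j}(Y_1-P_1).
$$
Summing over $j>i_*$ and using (\ref{Low}) and (\ref{J}), we obtain
$$
Z_1\geq-\eps-\kappa(Y_1-P_1)\qquad\text{a.s.}
$$
Since $T_1\geq0$, this proves (\ref{Zero}). The set $G=\{\kappa=0\}$ is closed and $1$-periodic, and
$|G\cap[0,1]|\geq1-\int_0^1\kappa>1-\eps$. This gives (\ref{Main}) and completes (iii).

{\bf (Step 6)}. It remains to finish (ii). Let $0<t<1$. Since $n_j/\Lambda_j\to1$, Chebyshev's inequality and the Borel--Cantelli lemma show that a.s.\
$N^j_t\leq n_j-3$ for all large $j$. By (\ref{Imp}), $\kappa(Y_t-P_t)=\infty$ a.s. The set $\{\kappa=\infty\}$ is null, so $\mu_t$ is singular.
Together with Step 3, this gives $t_*=1$. The assertion for $t>1$ follows from (i) and Theorem \ref{Th1}.
\end{proof}

We record two consequences. Recall that $z$ is an admissible translate of $\mu$ if $\mu*\epsilon_z\ll\mu$.

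\begin{corollary}
For the process of Theorem \ref{Th3}, the following statements hold.

(i) There is a bounded $f\geq0$, not a.e.\ zero, such that the solution (\ref{Rep}) satisfies $u(1,0)=0$, although $u(1,\cdot)$ is continuous and
$u(t,x)>0$ for all $t>1$ and $x\in\R^d$.

(ii) The admissible translates of $\mu_1$ form a Lebesgue null set.
\end{corollary}
\begin{proof}
Let $A$ be the set in (\ref{Main}). For (i), take $f=1_A$ and use Lemma \ref{Le3}(i) and Theorem \ref{Th3}.

For (ii), the admissible translates form a semigroup $D$, which is closed by Lemma \ref{Le3}(i). If $|D|>0$, then $\inter D\neq\emptyset$ by Steinhaus'
theorem, and so $\supp\mu_1+\inter D=\R^d$. Since $\mu_1(A-z)=0$ for all $z\in D$, Lemma \ref{Le3}(ii) would give $|A|=0$, a contradiction.
\end{proof}

\begin{remark}\rm
By Theorems \ref{Th1} and \ref{Th2}, any counterexample to {\bf (P)} must occur at $t=t_*$ and must violate {\bf (H)}.
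It must therefore have dimension at least two and paths of unbounded variation. The example above lives in the plane, and its second coordinate has
bounded variation. We make no claim that its density is bounded. We do not know whether a bounded or continuous infinitely divisible density in
dimension $d\geq2$ can vanish on a subset of positive measure of its support.
\end{remark}

\end{document}
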